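\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Reward Scales Determine the Approximability\\ of Combinatorial Contracts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study combinatorial contracts with linear payments and arbitrary costs.
For monotone subadditive rewards, Deng, Li, and Liu (2026) gave an FPTAS whose
number of best-response queries does not depend on the numbers in the
instance. They asked whether this extends beyond subadditivity. We answer the
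question for every reward function $f$. Let $L(f)$ be the length of the
longest sequence of positive values of $f$ in which each term is at least twice
the previous one. One deterministic algorithm finds a $(1-\eps)$-optimal
contract with $O(L(f)/\eps)$ queries. Conversely, a $1/\rho$-approximation
needs $\Omega(L(f)/\rho)-2$ queries, even if $f$ is known. Moreover, $L(f)$ is
within a factor two of the worst-case ratio of welfare to optimal profit. A
reward class therefore has a representation-independent FPTAS if this ratio
is polynomial, and no polynomial-factor approximation with polynomially many
queries otherwise. The first case includes all bounded levels of the MPH
hierarchy and all polynomials of bounded degree. For supermodular rewards and
costs, we show that no finite approximation is possible with $2^{o(n)}$
queries, even when the optimal profit is at least three quarters of welfare.
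Finally, for teams with submodular rewards and arbitrary costs, we obtain a
constant-factor approximation using only individual best responses and value
queries.
\end{abstract}

\section{Introduction}

A principal who delegates a project usually sees its result but not the work
behind it. She can influence that work only through payments that depend on
the result. Algorithmic contract design asks when good payment rules can be
found efficiently~\cite{DFT24}.

In the combinatorial-action model of D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK21}, an agent chooses a set $S\subseteq[n]$ of hidden
actions. The choice gives the principal an expected reward $f(S)$ and costs
the agent $c(S)$. A linear contract pays the agent a share $\alpha\in[0,1]$ of
the reward. He answers with a \emph{best response}
\[
 S_\alpha\in\arg\max_{S\subseteq[n]}\{\alpha f(S)-c(S)\},
\]
and the principal keeps $(1-\alpha)f(S_\alpha)$. We write $\OPT$ for her
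largest possible utility and $W=\max_S\{f(S)-c(S)\}$ for the optimal welfare.

The agent's problem can be hard in itself. To isolate the principal's
problem, one assumes an oracle that returns $S_\alpha$. Exact optimization
still takes exponentially many queries~\cite{DFGR26}. Approximation is possible
with a number of queries polynomial in the bit length of the
instance~\cite{DEFK21}. An approximation scheme is called
\emph{representation independent} if it makes $\operatorname{poly}(n,1/\eps)$
queries regardless of the numbers involved.

Such schemes are known when one side of the instance is free of complements.
They exist for additive costs~\cite{DEFK25} and for monotone subadditive
costs~\cite{DFGR26}. Most recently, Deng, Li, and Liu~\cite{DLL26} gave one for
monotone subadditive rewards and arbitrary costs. Their proof has two
ingredients: the bound $W\le n\OPT$, and a list of singleton rewards that
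anchors the search. Both use subadditivity. Their main open question is
whether representation-independent approximation with arbitrary costs is
possible for other monotone rewards.

We determine exactly which rewards allow it. The answer depends on one
number. Call positive reals $x_1,\dots,x_\ell$ a \emph{doubling sequence} if
$x_{j+1}\ge2x_j$ for all $j<\ell$. The \emph{scale number} $L(g)$ of a real set
function $g$ is the maximum length of a doubling sequence of values of $g$.
It counts the orders of magnitude that $g$ occupies, and it ignores how far
apart they are. We compare it with the \emph{worst-case welfare gap}
\[
 \Gamma(f)=\sup_c\frac{W}{\OPT},
\]
where $c$ ranges over all normalized nonnegative costs with $W>0$.

\begin{theorem}[Scales determine query complexity]\label{thm:main}
Let $f$ be any normalized nonnegative reward function with $L=L(f)\ge1$.
\begin{enumerate}
\item[(i)] $(L+1)/2\le\Gamma(f)\le2L$.
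\item[(ii)] For every normalized nonnegative cost and every $\eps\in(0,1)$, a
deterministic algorithm returns a contract of utility at least $(1-\eps)\OPT$.
It makes $O(L/\eps)$ best-response and reward-value queries and one cost-value
query. It needs no prior information about $f$ or $L$.
\item[(iii)] Let $\rho\ge1$. Suppose a randomized algorithm is given $f$
explicitly and, for every cost, returns a contract of utility at least
$\OPT/\rho$ with probability at least $2/3$. Then it makes at least
$L/(12\rho)-2$ best-response and cost-value queries in the worst case. Allowing
supply queries weakens this bound by a factor of at most $O(n\log(n+1))$.
\end{enumerate}
The costs used in the lower bounds are convex nondecreasing functions of the
reward. They are monotone if $f$ is monotone, and supermodular if $f$ is
monotone and supermodular.
\end{theorem}

The theorem applies to each reward function separately. At any fixed
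accuracy, the number of queries the principal needs is, up to constants, the
largest factor by which her profit can fall short of welfare. For classes of
rewards this leaves no intermediate case.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
For every class $\mathcal F$ of normalized nonnegative rewards, with arbitrary
costs, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal F$ has a deterministic representation-independent FPTAS
using best-response and value queries.
\item[(b)] Some randomized algorithm that is given $f$ explicitly attains a
$1/\operatorname{poly}(n)$-approximation with probability at least $2/3$, using
$\operatorname{poly}(n)$ best-response, value, and supply queries.
\item[(c)] $\Gamma(f)\le\operatorname{poly}(n)$ on $\mathcal F$.
\item[(d)] $L(f)\le\operatorname{poly}(n)$ on $\mathcal F$.
\end{enumerate}
\end{corollary}

Thus a polynomial welfare gap is necessary and sufficient, and no anchor is
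needed. The positive side reaches well beyond subadditivity. On level $k$ of
the maximum-over-positive-hypergraphs hierarchy~\cite{FFIILS15}, the largest
scale number is exactly $\sum_{j=1}^k\binom nj$. Polynomials of bounded degree,
with coefficients of either sign, also have polynomially many scales.

The negative side includes the supermodular rewards. Among the nine
combinations of submodular, additive, and supermodular rewards and costs
considered in~\cite{DFGR26}, eight are covered by the schemes above. The ninth
admits no approximation at all.

\begin{theorem}[No finite approximation]\label{thm:hidden}
Let $n\ge10$ and let $\rho\ge1$ be arbitrarily large. There is a distribution
over instances with normalized monotone supermodular rewards and costs, all
satisfying $\OPT\ge\frac34W>0$, with the following property. Every algorithm
that makes fewer than
\[
 N=\left\lfloor\tfrac1{10}\sqrt{\tbinom{n}{\lfloor n/2\rfloor}}\right\rfloor
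 =2^{n/2-O(\log n)}
\]
best-response, value, demand, and supply queries returns a contract of utility
at least $\OPT/\rho$ with probability at most $1/6$.
\end{theorem}

This also shows that the supremum over costs in the definition of $\Gamma$
matters. A small welfare gap on the instance at hand does not make that
instance easy.

Our last result concerns teams, in which $k$ agents control disjoint parts of
the $n$ actions. For submodular rewards and additive costs, a constant-factor
approximation is known using demand queries over all actions~\cite{DEFK25}. We
remove the assumption on costs, and we only ask one agent at a time for a best
response.

\begin{theorem}[Teams with arbitrary costs]\label{thm:team}
There is an absolute constant $\kappa>0$ with the following property. Let the
reward be normalized, monotone, and submodular, and let each agent have an
arbitrary normalized nonnegative cost function. A deterministic algorithm
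makes $O(n+k^2\log(k+1))$ individual best-response and value queries and returns
a contract. Every coarse correlated equilibrium of this contract gives the
principal at least $\kappa$ times her utility in the best pure equilibrium of
the best contract.
\end{theorem}

The algorithm for Theorem~\ref{thm:main} does not guess where the optimal
contract lies. It raises the principal's share step by step. Each step goes to
the first share that could noticeably beat the best utility found so far,
given the last reward observed. Either the reward holds up and the best
utility grows, or the reward falls. The first event is limited by the welfare
gap and the second by the scale number, and the gap is itself limited by the
scale number.

For the lower bound, we place one equally profitable contract at each scale of
$f$. The welfare contributed by $\Theta(\rho)$ consecutive scales can then be
moved to a single scale without changing any response elsewhere. There are
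$\Theta(L/\rho)$ disjoint places to do this, and a query inspects only one of
them. Theorem~\ref{thm:hidden} hides the scales themselves, so that each query
reveals only the next one from either end.

Section~\ref{sec:related} reviews related work and Section~\ref{sec:model}
fixes the model. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
Theorem~\ref{thm:main}. Section~\ref{sec:beyond} computes scale numbers, gives
the corresponding result for cost functions, and outlines
Theorems~\ref{thm:hidden} and~\ref{thm:team}, whose proofs are in the
appendices. Section~\ref{sec:conclusion} discusses what remains open.

\section{Related work}\label{sec:related}

For additive costs, the optimal contract is computable in polynomial time for
gross-substitutes rewards and is NP-hard for submodular
rewards~\cite{DEFK21}. With value queries alone, the submodular case has no
polynomial-time constant-factor approximation unless
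$\mathsf P=\mathsf{NP}$~\cite{EFS24}. Supermodular rewards with submodular costs
are solvable exactly~\cite{DDPP24,DFG24}. The closest work to ours is the
sequence of approximation schemes in~\cite{DEFK21,DEFK25,DFGR26,DLL26}. One
algorithm, given in Section~\ref{sec:upper}, covers the instances handled by
all of them. D\"utting, Feldman, Gal-Tzur, and Rubinstein~\cite{DFGR26} also
prove inapproximability in a communication model without best responses. Their
lower bounds with best responses concern exact optimization, and the one
in~\cite{DLL26} concerns exponentially small error.

We use several earlier ideas. D\"utting, Roughgarden, and
Talgam-Cohen~\cite{DRT19} bound the welfare gap by grouping actions into
geometric buckets, and show tightness with equal-revenue instances.
Theorem~\ref{thm:main}(i) is their argument with only the nonempty buckets
counted. Hiding a perturbation in an equal-revenue instance, and controlling
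supply queries by a sparsity property, come from~\cite{DFGR26}. Our
perturbation differs in that it multiplies the optimum by a large factor and
works for every reward. Lemma~\ref{lem:count} is a form of Goemans's lemma on
geometrically growing subset sums; see~\cite{Rad98}. Skipping a range that
provably holds no improvement is the usual step in Lipschitz
maximization~\cite{Shu72}. The nested intervals in
Appendix~\ref{app:hidden} are a randomized resisting oracle in the spirit
of~\cite{NY83}.

Approximation for teams was developed in~\cite{DEFK23} for binary actions and
in~\cite{DEFK25} for combinatorial actions. The latter guarantee was extended
to coarse correlated equilibria in~\cite{DEFK25b}. Recent work improves the
constants for binary actions~\cite{FSS26}, and studies small teams and
subadditive rewards~\cite{EFMS26}. These works use additive costs. We
follow~\cite{DEFK25} in treating a highly paid agent separately from the
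others. In place of their doubling lemma we use Vetta's argument for valid
utility systems~\cite{Vet02}, which needs no structure on costs.

\section{Model, objective, and oracle access}\label{sec:model}

Rewards and costs are functions $f,c:2^{[n]}\to\mathbb R_{\ge0}$. They are
\emph{normalized}, meaning $f(\varnothing)=c(\varnothing)=0$. We assume nothing
else unless stated. Dividing both by the same number changes no response, so
rewards can always be scaled into $[0,1]$.

\paragraph{Contract, response, and objective.}
The agent breaks ties toward larger reward. We describe a contract by the
principal's \emph{retained share} $\delta=1-\alpha$, and write
\[
 F(\delta)=f(S_{1-\delta}),\qquad \OPT=\max_{\delta\in[0,1]}\delta F(\delta).
\]
We use three standard facts~\cite{DEFK21,DEFK25,DLL26}:
\begin{equation}\label{eq:facts}
 F\text{ is nonincreasing},\qquad \OPT\le W,\qquad W=\int_0^1F(\delta)\,d\delta .
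\end{equation}
The first follows by adding two best-response inequalities. The second holds
because the agent's utility is nonnegative. For the third, the agent's optimal
utility is a convex function of $\alpha$ that rises from $0$ to $W$ and has
slope $f(S_\alpha)$ almost everywhere.

\paragraph{Queries.}
A best-response query at $\alpha$ returns $S_\alpha$, and a value query returns
$f(S)$ or $c(S)$. Given item prices $p$, write $p(S)=\sum_{i\in S}p_i$. A
\emph{demand query} maximizes $f(S)-p(S)$, with ties toward larger reward. A
\emph{supply query} maximizes $p(S)-c(S)$, with ties toward larger cost. All
remaining ties are broken by a fixed order on sets that starts with
$\varnothing$. As in~\cite{DLL26}, queries and answers are exact reals, and we
count oracle calls.

\section{Scale-adaptive search}\label{sec:upper}

We first bound the welfare gap by the number of scales that responses can
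occupy. We then use the same count to analyze the search. Throughout this
section,
\[
 \lambda=\min\{L(f),L(c)\}.
\]
The resulting bound is slightly stronger than Theorem~\ref{thm:main}(ii),
since few scales on either side will suffice.

\subsection{From scales to the welfare gap}

For $B\ge0$, let $\ell(B)$ be the maximum length of a doubling sequence of
values of $F$ that exceed $B$. Clearly $\ell(B)\le L(f)$.

\begin{lemma}\label{lem:welfare}
For every $B\ge0$ we have $W\le B+2\ell(B)\OPT$. In particular,
$W\le2L(f)\OPT$.
\end{lemma}

\begin{proof}
Let $v_1$ be the smallest value of $F$ above $B$. Let $v_{j+1}$ be the smallest
value that is at least $2v_j$, for as long as one exists. There are at most
$\ell(B)$ of these, and the bands $[v_j,2v_j)$ cover all values above $B$.

If $F(\delta)\in[v_j,2v_j)$, then $\delta\le\OPT/v_j$. Hence each band
contributes at most $2\OPT$ to the integral in~\eqref{eq:facts}. Values that
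are at most $B$ contribute at most $B$. The last claim is the case $B=0$.
\end{proof}

Large responses have nearly equal reward and cost. This lets us count their
scales on either side.

\begin{lemma}\label{lem:twosided}
Suppose $W>0$. For $0<B\le W$ we have $\ell(B)<2\lambda+\log_2(W/B)+2$.
Moreover, $W\le(8\lambda+18)\OPT$.
\end{lemma}

\begin{proof}
The first claim is immediate if $\lambda=L(f)$, so let $\lambda=L(c)$. Consider a
doubling sequence of response rewards above $B$. Fewer than $\log_2(W/B)+2$
of its terms lie below $2W$. A response $S$ with $f(S)\ge2W$ satisfies
\[
 f(S)/2\le f(S)-W\le c(S)\le f(S).
\]
Taking every second such response therefore gives a doubling sequence of
costs. So there are at most $2L(c)$ of them.

By Lemma~\ref{lem:welfare}, $\OPT>0$. Put $G=W/\OPT$ and apply that lemma with
$B=\OPT$. This gives $G\le4\lambda+5+2\log_2G$. Since $2\log_2G\le G/2+4$, we
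obtain $G\le8\lambda+18$.
\end{proof}

\subsection{The resulting FPTAS}

Algorithm~\ref{alg:scan} keeps a target $\theta$ and the last observed reward
$v$. The target starts at a guessed lower bound $B$ on $\OPT$. It rises
whenever a better contract is found. The outer loop lowers the guess and
doubles the query budget, so $\lambda$ need not be known.

\begin{algorithm}[H]
\caption{Scale-adaptive search}\label{alg:scan}
\begin{algorithmic}[1]
\Require Best-response and value oracles; accuracy $\eps\in(0,1)$.
\Ensure A contract $\widehat\alpha\in[0,1]$.
\State Query the response $T$ at $\alpha=1$ and compute $W=f(T)-c(T)$.
\If{$W=0$} \Return $\alpha=1$. \EndIf
\State Set $q\gets1+\eps/2$ and $s\gets\lceil2/\eps\rceil$.
\For{$t=1,2,4,8,\dots$}
  \State Set $B\gets W/2^t$, $\theta\gets B$, and $v\gets f(T)$.
  \While{$v>q^2\theta$ and fewer than $4ts$ steps were made in this round}
    \State Set $\delta\gets q^2\theta/v$. Query $S_{1-\delta}$ and set $v\gets F(\delta)$.
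    \If{$\delta v>\theta$} set $\theta\gets\delta v$ and $\widehat\alpha\gets1-\delta$. \EndIf
  \EndWhile
  \If{$v\le q^2\theta$ and $\theta>B$} \Return $\widehat\alpha$. \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:alg}
Algorithm~\ref{alg:scan} returns a contract of utility at least $(1-\eps)\OPT$.
It makes $O((\lambda+1)/\eps)$ best-response and reward-value queries and one
cost-value query.
\end{proposition}

\begin{proof}
If $W=0$, then $\OPT=0$ and every contract is optimal. Assume $W>0$.

\emph{Correctness.} Fix a round. Let $\delta_0=0$, and let
$\delta_1,\delta_2,\dots$ be the shares queried in the round. Write
$v_j=F(\delta_j)$, and let $\theta_j$ be the target after step $j$. Since
$\theta_j\ge\delta_jv_j$, we have $\delta_{j+1}=q^2\theta_j/v_j>\delta_j$. For
$\delta\in[\delta_j,\delta_{j+1}]$, monotonicity of $F$ gives
\[
 \delta F(\delta)\le\delta_{j+1}v_j=q^2\theta_j.
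\]
Suppose the round ends with $v\le q^2\theta$. Every share beyond the last one
queried then has utility at most $v\le q^2\theta$. Therefore
\begin{equation}\label{eq:cert}
 \OPT\le q^2\theta .
\end{equation}
If also $\theta>B$, then $\theta$ is the utility of $\widehat\alpha$. The
guarantee follows from $q^{-2}\ge1-\eps$.

\emph{Number of queries.} Note that $q^s\ge2$. Call a step a \emph{gain} if
$v_{j+1}\ge v_j/q$, and a \emph{drop} otherwise. In a gain,
$\delta_{j+1}v_{j+1}\ge q\theta_j$, so the target grows by a factor of at least
$q$. The target stays in $[W/2^t,W]$. Hence round $t$ has at most $ts$ gains.

The rewards held just before successive drops all exceed $B$, and each is more
than $q$ times the next. Every $s$-th of them, read in reverse, forms a
doubling sequence. By Lemma~\ref{lem:twosided}, there are at most
$s\,\ell(B)\le s(2\lambda+t+1)$ drops.

Now let $t\ge\lambda+6$. The two counts sum to less than $4ts$, so the round
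ends with $v\le q^2\theta$. Lemma~\ref{lem:twosided} also gives
\[
 \OPT\ge\frac{W}{8\lambda+18}>\frac94\cdot\frac W{2^t}\ge q^2B .
\]
Together with~\eqref{eq:cert}, this forces $\theta>B$, and the algorithm
returns. The last round thus has $t<2(\lambda+6)$. The total number of steps is
less than $16(\lambda+6)s$.
\end{proof}

This proves Theorem~\ref{thm:main}(ii). Every queried contract has $\alpha>0$.
For additive rewards, each best-response query is therefore a supply query at
prices $\alpha f(\{i\})$.

\section{A matching lower bound for every reward}\label{sec:lower}

We now show that the scales of $f$ alone suffice to build hard instances. The
cost of a set will depend only on its reward, so the construction is
one-dimensional.

\subsection{Equal revenue across scales}

Fix a doubling sequence $v_1,\dots,v_L$ of values of $f$. Put $v_0=0$, $u=v_1$,
and $d_j=u/v_j$. Let $\omega$ be the piecewise-linear function on $[0,\infty)$
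with $\omega(0)=0$, slope $d_j$ on $[v_{j-1},v_j]$, and slope $-1$ beyond $v_L$.
It is concave, and
\begin{equation}\label{eq:step}
 u/2\le\omega(v_j)-\omega(v_{j-1})\le u\qquad(1\le j\le L).
\end{equation}
Define the \emph{base cost} $c(S)=f(S)-\omega(f(S))$. The map
$x\mapsto x-\omega(x)$ is convex, nondecreasing, and zero at zero. Thus $c$ is
normalized and nonnegative, and it is monotone if $f$ is. If $f$ is monotone and
supermodular, then so is $c$: a convex nondecreasing function increases at
least as much over an interval that is longer and starts further right.

At retained share $\delta$, a set of reward $x$ gives the agent utility
$\omega(x)-\delta x$. For $\tau\ge0$, let $x(\tau)$ be the largest maximizer of
$\omega(x)-\tau x$ over $x\ge0$. It is the right endpoint of the last piece with
slope at least $\tau$, or zero if there is no such piece. In either case it is
a value of $f$. Hence $F(\delta)=x(\delta)$. Also,
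\begin{equation}\label{eq:equal}
 \tau\,x(\tau)\le u\qquad\text{for all }\tau\ge0,
\end{equation}
with equality at each $d_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The upper bound is Lemma~\ref{lem:welfare}. For the base cost, $\OPT=u$. Since
$\omega(v_1)=u$, inequality~\eqref{eq:step} gives
$W=\omega(v_L)\ge u(L+1)/2$.
\end{proof}

\subsection{Moving welfare within a window}

Fix an even integer $w\ge6$ and let $H=\lfloor(L-1)/w\rfloor$. For $h\in[H]$,
put $a=1+(h-1)w$ and $b=a+w$. The $h$-th \emph{window} consists of the rewards
$X_h=(v_a,v_b)$ and the shares $D_h=(d_b,d_a]$. The intervals $X_h$ are pairwise
disjoint, and so are the intervals $D_h$.

\begin{lemma}\label{lem:window}
For each $h\in[H]$ there is a concave piecewise-linear function $\omega_h$, with
slopes at most one and kinks among the $v_j$, that has the following
properties. Let $x_h(\tau)$ be the largest maximizer of $\omega_h(x)-\tau x$.
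\begin{enumerate}
\item[(1)] $\omega_h=\omega$ outside $X_h$, and $|\omega_h-\omega|\le wu$ everywhere.
\item[(2)] $x_h(\tau)=x(\tau)$ for every $\tau\notin D_h$.
\item[(3)] $\sigma\,x_h(\sigma)\ge(w/2-1)u$ for some $\sigma\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=a+w/2$ and define
\[
 \Delta=\omega(v_b)-\omega(v_a)-d_b(v_b-v_m),\qquad
 \sigma=\frac{\Delta}{v_m-v_a}.
\]
Let $\omega_h$ agree with $\omega$ outside $X_h$. Give it slope $\sigma$ on
$[v_a,v_m]$ and slope $d_b$ on $[v_m,v_b]$. The choice of $\Delta$ makes it
continuous.

By~\eqref{eq:step} and $0\le d_b(v_b-v_m)\le u$, we have
$(w/2-1)u\le\Delta\le wu$. Since $v_m-v_a\ge(2^{w/2}-1)v_a\ge wv_a$, it follows
that $\sigma\le u/v_a=d_a$. All slopes of $\omega$ in the window are at least
$d_b$, so $\sigma\ge d_b$. Thus $\omega_h$ is concave.

On $[v_a,v_b]$ both functions are nondecreasing and rise by the same amount,
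which is at most $wu$. This proves~(1). If $\tau>d_a$, neither function has a
piece of slope at least $\tau$ beyond $v_a$. If $\tau\le d_b$, both have slope at
least $\tau$ up to $v_b$. This proves~(2). Finally $x_h(\sigma)\ge v_m$, so
$\sigma x_h(\sigma)\ge\Delta$.
\end{proof}

Let $c_h(S)=f(S)-\omega_h(f(S))$. Everything said above about the form of $c$
also holds for $c_h$, and its response reward at share $\delta$ is $x_h(\delta)$.
Say that a query \emph{detects} $h$ if its answers under $c$ and $c_h$ differ.
A cost-value query at $S$ detects $h$ only if $f(S)\in X_h$. Sets of equal
reward have equal cost, so the response is determined by its reward. Hence a
best-response query at $\delta$ detects $h$ only if $\delta\in D_h$. Each such
query therefore detects at most one window.

\subsection{Supply queries}

A supply query may detect several windows. It cannot detect many, because an
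additive function has few scales.

\begin{lemma}\label{lem:count}
If $g$ is a real linear combination of $m$ set functions with values in
$\{0,1\}$, then $L(g)=O(m\log(m+1))$.
\end{lemma}

\begin{proof}
Let $g(S_1),\dots,g(S_\ell)$ be a doubling sequence. Each term exceeds the sum
of its predecessors, so the $2^\ell$ subset sums are distinct. A subset sum is
determined by how many of the chosen sets give value one to each of the $m$
functions. Hence $2^\ell\le(\ell+1)^m$.
\end{proof}

\begin{lemma}\label{lem:supply}
A supply query detects $O(n\log(n+1))$ windows.
\end{lemma}

\begin{proof}
Fix prices $p$ and let $M=\max_S\{p(S)-c(S)\}$. Call $h$ \emph{active} if some
set $S$ with $f(S)\in X_h$ satisfies $p(S)-c(S)\ge M-wu$. Suppose $h$ is not
active. By Lemma~\ref{lem:window}(1), the sets with reward in $X_h$ have
objective below $M$ under both $c$ and $c_h$. All other sets have the same cost
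under both. So the query does not detect $h$.

Discard the window $h=1$, keep every second remaining active window, and choose
a witness $S$ from each. A whole window separates consecutive witnesses, so
their rewards differ by a factor of at least $2^w\ge64$.

Let $x=f(S)$ be the reward of a witness, with $v_{j-1}<x\le v_j$. Then
$j\ge w+2\ge8$ and $x>2^{j-2}u\ge2^wu$. Consequently
$0\le\omega(x)\le ju\le x/8$ and $wu\le x/8$. It follows that
\[
 3x/4\le c(S)-wu\le p(S)-M\le c(S)\le x .
\]
The values of $p(S)-M$ on the witnesses thus form a doubling sequence. This
function is a linear combination of $n+1$ functions with values in $\{0,1\}$.
Lemma~\ref{lem:count} bounds the number of witnesses, and hence the number of
active windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and Corollary~\ref{cor:dichotomy}]
Take $w=2\lceil\rho\rceil+4\le8\rho$. If $H=0$, the claimed bound is negative, so
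assume $H\ge1$. By Lemma~\ref{lem:window}(3), the optimum under $c_h$ exceeds
$\rho u$. By part~(2) and~\eqref{eq:equal}, shares outside $D_h$ yield at most
$u$. A successful output must therefore lie in $D_h$.

Choose $h\in[H]$ uniformly. Consider an algorithm that makes at most $Q$
queries, each detecting at most $K$ windows. Fix its random choices and run it
on the base cost. For all but $QK$ values of $h$, its run on $c_h$ is identical.
The output of that run lies in at most one $D_h$. The success probability is
thus at most $(QK+1)/H$, and so
\[
 QK\ge\frac{2H}3-1\ge\frac{L}{12\rho}-2 .
\]
We may take $K=1$ without supply queries, and $K=O(n\log(n+1))$ with them.

In the corollary, (a) trivially implies (b). Part~(iii) of the theorem shows
that (b) implies (d), and part~(ii) shows that (d) implies (a). Part~(i) shows
that (c) and (d) are equivalent.
\end{proof}

\section{Beyond the dichotomy: classes, costs, and teams}\label{sec:beyond}

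The dichotomy reduces a question about algorithms to counting scales. We first
carry out this count for standard classes. We then treat the cost side, hidden
scales, and teams.

\subsection{Counting scales}

A function is in MPH-$k$~\cite{FFIILS15} if it is a maximum of functions of the
form $S\mapsto\sum_{T\subseteq S,\,1\le|T|\le k}y_T$ with all $y_T\ge0$. Level one
is the class XOS. Write $m_k=\sum_{j=1}^k\binom nj$.

\begin{proposition}\label{prop:classes}
The following hold for normalized nonnegative set functions.
\begin{enumerate}
\item[(i)] Suppose $f$ is monotone, and a family $\mathcal H$ of sets satisfies
$f(S)\le\sum_{T\in\mathcal H,\,T\subseteq S}f(T)$ for all $S$. Then
$L(f)\le|\mathcal H|$. In particular, $L(f)\le n$ for monotone subadditive $f$.
\item[(ii)] The largest scale number in MPH-$k$ is exactly $m_k$.
\item[(iii)] A multilinear polynomial $f$ of degree $k$ has
$L(f)=O(m_k\log(m_k+1))$.
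\item[(iv)] $L(fg)\le2L(f)L(g)$.
\item[(v)] The monotone supermodular function
$f(S)=\prod_{i\in S}2^{2^{i-1}}-1$ has $L(f)=2^n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Sort the values of $f$ on $\mathcal H$ as $a_1\le a_2\le\cdots$. Let
$A_j=a_1+\dots+a_j$ and $A_0=0$. Suppose $x=f(S)>0$, and let $i$ be the largest
index of a member of $\mathcal H$ contained in $S$. Then $a_i\le x\le A_i$. Let
$j\le i$ be least with $x\le A_j$. Since $x>A_{j-1}$ and $x\ge a_j$, we have
$x\in(A_j/2,A_j]$. Each of these $|\mathcal H|$ intervals contains at most one
term of a doubling sequence.

(ii) A function in MPH-$k$ satisfies~(i), with $\mathcal H$ the nonempty sets of
size at most $k$. For tightness, list these sets as $T_1,T_2,\dots$ by
nondecreasing size and put $y_{T_j}=3^j$. Then $3^j\le f(T_j)<\frac32\cdot3^j$, so
these values form a doubling sequence.

(iii) Apply Lemma~\ref{lem:count} to the monomials.

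(iv) As in Lemma~\ref{lem:welfare}, cover the positive values of each factor by
bands $[v,2v)$. The product of two bands contains at most two terms of a
doubling sequence.

(v) The function is a convex increasing function of a nonnegative additive
function. Its positive values are $2^t-1$ for $1\le t<2^n$.
\end{proof}

At fixed accuracy, the query complexity on MPH-$k$ with arbitrary costs is
therefore $\Theta(m_k)$. At the other extreme, take the single, fully known
reward in~(v) and monotone supermodular costs. A $1/\rho$-approximation then
needs $\Omega(2^n/\rho)-2$ best-response and cost-value queries.

\subsection{The cost side}

The schemes of~\cite{DEFK25,DFGR26} restrict costs instead of rewards. The
scale number determines that frontier as well.

\begin{proposition}\label{prop:cost}
Fix any normalized nonnegative cost $c$ with $L(c)\ge1$, and let the reward be
arbitrary. Then $O(L(c)/\eps)$ best-response and value queries suffice for a
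$(1-\eps)$-approximation. Even if $c$ is known, a $1/\rho$-approximation with
success probability $2/3$ needs at least $L(c)/(30\rho)-2$ such queries. The
hard rewards are monotone if $c$ is.
\end{proposition}

\begin{proof}
The upper bound is Proposition~\ref{prop:alg}. For the lower bound, build
$\omega$ and $\omega_h$ from a longest doubling sequence of values of $c$, with
$w=8\lceil\rho\rceil+4\le20\rho$. Use the rewards $f=c+\omega\circ c$ and
$f_h=c+\omega_h\circ c$. These are nondecreasing functions of $c$.

For $\alpha>0$, put $\tau=(1-\alpha)/\alpha$. Under $f$, a set of cost $x$ gives the
agent $\alpha(\omega(x)-\tau x)$, so his response has cost $x(\tau)$. Since
$\omega(x)\le x$, the principal gets at most $2\tau x(\tau)\le2u$. At $\alpha=0$ she
gets zero under every one of these rewards.

Under $f_h$, the contract with $\tau=\sigma$ retains a share of at least
$\sigma/2$. It yields at least $(w/2-1)u/2>2\rho u$. So a successful contract has
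$\tau\in D_h$. Each query again detects at most one window, and the previous
counting argument gives $Q\ge2H/3-1\ge L(c)/(30\rho)-2$.
\end{proof}

\subsection{Hidden scales}

Theorem~\ref{thm:main}(iii) gives the algorithm all values of $f$, and its hard
instances have a large welfare gap. Theorem~\ref{thm:hidden} instead puts most
of the welfare in a single response. That response is surrounded on both sides
by exponentially many responses of negligible profit.

The logarithms of the surrounding rewards are the endpoints of randomly nested
intervals. Each interval occupies a tiny part of the previous one. A
best-response query is therefore unlikely to get past the next interval. The
relevant sets form a sparse random family in the middle layer of the cube, so
other queries do not find them either. Appendix~\ref{app:hidden} gives the
construction.

\subsection{Teams}\label{sec:team}

In the team model~\cite{DEFK25}, the actions are partitioned into nonempty sets
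$A_1,\dots,A_k$. Agent $i$ chooses $S_i\subseteq A_i$ at cost $c_i(S_i)$. We write
$S=\bigcup_iS_i$ and $S_{-i}=S\setminus A_i$. A contract is a nonnegative vector
$\alpha$. Agent $i$ receives $\alpha_if(S)-c_i(S_i)$, and the principal receives
$(1-\sum_i\alpha_i)f(S)$.

A \emph{coarse correlated equilibrium} is a distribution over profiles under
which no agent gains in expectation by switching to a fixed action set. A pure
equilibrium is the special case of a single profile. An \emph{individual
best-response query} specifies an agent $i$, a share $\beta$, and a set $X$ of
other agents' actions. It returns a set $T\subseteq A_i$ maximizing
$\beta f(T\cup X)-c_i(T)$, with ties toward larger reward.

The algorithm for Theorem~\ref{thm:team} compares two candidates. The first
comes from running Algorithm~\ref{alg:scan} on each agent alone. This also fixes
the scale of the team optimum up to a factor $O(k)$. The second is built
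greedily, by charging a common price for each unit of share given away.
Appendix~\ref{app:team} gives the proof.

The algorithm runs in polynomial time with value queries whenever individual
best responses do. This covers agents who choose from explicit menus of action
sets, since all other sets can be given a prohibitive cost. Submodularity
cannot be weakened to XOS. With binary actions an individual best response
reduces to value queries, and polynomially many value queries give no
constant-factor approximation for XOS rewards~\cite{EFS24}.

\section{Conclusion and discussion}\label{sec:conclusion}

With arbitrary costs, representation-independent approximation is governed by
the number of scales of the reward, or equivalently by its worst-case welfare
gap. Subadditivity is one way to keep this number small, and bounded
complementarity is another. For unrestricted supermodular rewards and costs,
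best responses yield no approximation with subexponentially many queries.

The exponential lower bounds use very long numbers. This is unavoidable, since
a reward with $b$-bit integer values has at most $b$ scales. The constant in
Theorem~\ref{thm:team} is very small, and we have not tried to improve it.

Our characterization fixes one side of the instance and leaves the other free.
When both sides have many scales, their interaction can still make the problem
easy, as it does for supermodular rewards with submodular
costs~\cite{DDPP24,DFG24}. Characterizing the tractable pairs of classes remains
open.

\clearpage
\appendix

\section{Proof of the hidden-scale lower bound}\label{app:hidden}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Let $h=\lfloor n/2\rfloor$ and $M=\binom nh$, so that
$N=\lfloor\sqrt M/10\rfloor\ge1$. Call sets of size $h$ \emph{middle sets}. Put
\[
 K=10N,\qquad \eta=\frac1{8\max\{N,\rho\}},\qquad Q=\frac4{\eta^2}.
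\]

\paragraph{Nested intervals.}
Define lengths by $z_N=2$ and $z_{j-1}=K(z_j+3)$. Let $a_0=0$. For
$j=1,\dots,N$, choose $r_j$ independently and uniformly from $\{0,\dots,K-1\}$,
and set
\[
 a_j=a_{j-1}+1+r_j(z_j+3),\qquad b_j=a_j+z_j.
\]
With $e^*=a_N+1$, we obtain integers
\[
 1\le a_1<\dots<a_N<e^*<b_N<\dots<b_1<z_0 .
\]
Given $a_{j-1}$, the $K$ possible intervals $[a_j-1,b_j+1]$ are pairwise
disjoint.

\paragraph{The instance.}
Assign these $2N+1$ exponents to a uniformly random sequence of distinct middle
sets, independently of the $r_j$. Call these sets \emph{special}. The special
set with exponent $e$ has reward $Q^e$. Its welfare, meaning reward minus
cost, is
\[
 j\eta\ \text{ if }e=a_j,\qquad
 1-N\eta\ \text{ if }e=e^*,\qquad
 1-(j-1)\eta\ \text{ if }e=b_j .
\]
All special sets thus have positive cost. Every other set of size at most $h$
has zero reward and zero cost. Let $V=Q^{z_0}$. For $|S|>h$, put
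$f(S)=4^{|S|-h}V$ and $c(S)=2f(S)$. These larger sets are never best responses.

Both functions are normalized and monotone. For $g\in\{f,c\}$, supermodularity
means that
\[
 g(S\cup\{i,j\})+g(S)\ge g(S\cup\{i\})+g(S\cup\{j\})
\]
for distinct $i,j\notin S$. If $|S|+1<h$, the right side is zero. Otherwise the
first term on the left is at least four times each term on the right.

\paragraph{The response curve.}
List $\varnothing$ and the special sets by increasing reward. The welfare
increments along this list equal $\eta$, except at $e^*$, where the increment is
$1-2N\eta\ge3/4$. Consider the set with exponent $e$ and increment $\Delta_e$. Its
predecessor has reward at most $Q^e/2$. The agent is therefore indifferent
between the two at a retained share $d_e$ satisfying
\begin{equation}\label{eq:entry}
 Q^{-e-1/2}<\Delta_eQ^{-e}\le d_e\le2\Delta_eQ^{-e}<Q^{-e+1/2}.
\end{equation}
These shares are below one and strictly decrease with $e$. Hence the response
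at $\delta$ is the special set with the largest exponent $e$ such that
$d_e\ge\delta$, or $\varnothing$ if there is none.

It follows that $W=1$ and $\OPT\ge d_{e^*}Q^{e^*}\ge3/4$. A contract that does not
induce the set with exponent $e^*$ yields at most $2\eta<\OPT/\rho$.

\paragraph{A simulation.}
Let \emph{level} $j\le N$ consist of $r_j$ and the two sets with exponents $a_j$
and $b_j$. The set with exponent $e^*$ has level $N+1$. Fix the algorithm's
random choices. Pad its run to $N-1$ queries, and treat its output as an
$N$-th query, of best-response type.

Simulate the algorithm by answering its $j$-th query from the \emph{truncated}
instance in which special sets of level above $j$ have zero reward and cost.
The $j$-th simulated query then depends only on the levels below $j$. For each
type of query we define a bad event, outside of which the simulated answer is
the true one.

A best-response query at $\delta$ is bad if
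$\log_Q(1/\delta)\in[a_j-1,b_j+1]$. Given the earlier levels, this has
probability at most $1/K$. If the logarithm is below the interval, then
by~\eqref{eq:entry} the true response is $\varnothing$ or has exponent less than
$a_j$. If it is above the interval, or if $\delta=0$, the true response has
exponent at least $b_j$. In both cases the true response is also the response
in the truncated instance, and its exponent is not $e^*$.

To each other query we associate one \emph{candidate} set.
\begin{itemize}
\item For a value query, the candidate is the queried set.
\item For a demand query at prices $p$, it is $\{i:p_i\le V\}$. No other middle
set can be demanded in either instance. Indeed, let $S$ be a demanded middle
set. Comparing it with $S\setminus\{i\}$ gives $p_i\le V$ for $i\in S$. Comparing
it with $S\cup\{i\}$ gives $p_i\ge3V$ for $i\notin S$.
\item For a supply query, order the middle sets by decreasing price, with ties
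in the fixed order. The candidate is the first one that is not a special set
of level below $j$. If it has zero cost, it is preferred to every later middle
set in both instances.
\end{itemize}
The query is bad if its candidate is a special set of level at least $j$.
Otherwise the two instances agree on every set that could be the answer, so the
answers coincide. The candidate depends only on the earlier levels. Hence the
bad event has probability at most $(2N+1)/(M-2N)$.

The probability that some query is bad is therefore at most
\[
 \frac NK+\frac{N(2N+1)}{M-2N}\le\frac1{10}+\frac{0.03M}{0.8M}<\frac16 .
\]
If no query is bad, the simulation is the true run. Its output does not induce
the set with exponent $e^*$, and so has utility below $\OPT/\rho$.
\end{proof}

\section{Proof of the team theorem}\label{app:team}

Write $f(T\mid X)=f(T\cup X)-f(X)$. Submodularity and normalization give
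$\sum_if(S_i\mid S_{-i})\le f(S)$ for every profile $S$. We begin with a lower
bound on the reward in every equilibrium.

\begin{lemma}\label{lem:smooth}
Let $\alpha$ be a contract, and let $T$ be a profile with $T_i=\varnothing$
whenever $\alpha_i=0$. Every coarse correlated equilibrium of $\alpha$ satisfies
\[
 2\,\E f(S)\ge f(T)-\sum_{i:\alpha_i>0}c_i(T_i)/\alpha_i .
\]
\end{lemma}

\begin{proof}
If $\alpha_i>0$, the deviation to $T_i$ and nonnegativity of costs give
\[
 \E f(S_i\mid S_{-i})\ge\E f(T_i\mid S_{-i})-c_i(T_i)/\alpha_i .
\]
Sum over these agents. The left side is at most $\E f(S)$. On the right,
$\sum_if(T_i\mid S_{-i})\ge\sum_if(T_i\mid S)\ge f(T)-f(S)$.
\end{proof}

\paragraph{The single-agent candidate.}
Let $P_i$ be the optimal utility when agent $i$ works alone. Run
Algorithm~\ref{alg:scan} with $\eps=1/2$ on each agent. By
Proposition~\ref{prop:classes}(i), this takes $O(n)$ queries in total. Let the
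best result be share $\widehat\alpha$ for agent $\widehat\imath$, with response
$\widehat S$ and utility $\widehat P$. Then $P_i\le2\widehat P$ for all $i$.

Suppose $R_i\subseteq A_i$ has $c_i(R_i)\le f(R_i)/2$. At share $3/4$, agent $i$
working alone can secure utility $f(R_i)/4$. His response then has reward at
least $f(R_i)/3$. Hence
\begin{equation}\label{eq:single}
 f(R_i)\le12P_i\le24\widehat P .
\end{equation}

Call a profile $R$ \emph{cheap} if there are numbers $a_i\in[0,1/32]$ with
$\sum_ia_i\le1$ and $c_i(R_i)\le a_if(R_i\mid R_{-i})$ for all $i$. Let $Z$ be the
largest reward of a cheap profile. By~\eqref{eq:single} and subadditivity,
$Z\le24k\widehat P$.

\begin{lemma}\label{lem:benchmark}
The principal's utility in any pure equilibrium of any contract is at most
$3Z+2236\widehat P$.
\end{lemma}

\begin{proof}
Let $S^*$ be an equilibrium of $\alpha^*$ with utility $U>0$. Then
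$\sum_i\alpha_i^*<1$. The deviation to $\varnothing$ gives
$c_i(S_i^*)\le\alpha_i^*f(S^*_i\mid S^*_{-i})$. By submodularity, this inequality
survives when other agents' actions are deleted.

The agents with $\alpha_i^*\le1/32$ therefore form a cheap profile. At most $31$
agents have $1/32<\alpha_i^*\le1/2$, and each of them
satisfies~\eqref{eq:single}. So the agents with share at most $1/2$ together
generate a reward
\[
 Y\le Z+744\widehat P .
\]
If there is no other agent, then $U\le Y$ and we are done.

Otherwise exactly one agent $i$ has share $a>1/2$. Let $S'$ be his response when
he works alone at share $a'=(1+a)/2$. Optimality of $S'$ gives the first
inequality below. The equilibrium condition, together with
$f(S^*)\le f(S^*_i)+Y$ and monotonicity, gives the second:
\begin{align*}
 a'f(S')-c_i(S')&\ge a'f(S_i^*)-c_i(S_i^*),\\
 a\bigl(f(S_i^*)+Y\bigr)-c_i(S_i^*)&\ge af(S')-c_i(S').
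\end{align*}
Add them and use $a'-a=1-a'=(1-a)/2$. This gives
$P_i\ge(1-a)f(S_i^*)/2-Y$. Hence
\[
 U\le(1-a)\bigl(f(S_i^*)+Y\bigr)\le2P_i+3Y\le3Z+2236\widehat P.\qedhere
\]
\end{proof}

If $\widehat P=0$, then $Z=0$, and the lemma shows that the zero contract is
optimal. Assume from now on that $\widehat P>0$.

\paragraph{The greedy candidate.}
Let $\mathcal G=\{j/(4k):j\in[k]\}$. For a price $x>0$, process the agents in
order. Let $X$ be the union of the sets chosen so far. For agent $i$, maximize
the \emph{score}
\[
 f(T_i\mid X)-2c_i(T_i)/\alpha_i-x\alpha_i
\]
over $\alpha_i\in\mathcal G$ and $T_i\subseteq A_i$. For each $\alpha_i$, this takes
one individual best-response query at share $\alpha_i/2$ and $O(1)$ value
queries. If the best score is negative, set $\alpha_i=0$ and $T_i=\varnothing$,
with score zero. Stop as soon as $\sum_i\alpha_i\ge1/4$. Agents not yet processed
receive zero share and the empty set.

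The resulting contract has $\sum_i\alpha_i\le1/2$. All scores are nonnegative,
and summing them gives
\begin{equation}\label{eq:greedy}
 f(T)\ge2\sum_{i:\alpha_i>0}c_i(T_i)/\alpha_i+x\sum_i\alpha_i .
\end{equation}
By Lemma~\ref{lem:smooth}, every coarse correlated equilibrium of this contract
has expected reward at least $f(T)/4$. It therefore has expected principal
utility at least $f(T)/8$.

Run this procedure for every price $x=2^j\widehat P/48\le2k\widehat P$ with $j\ge0$.
This takes $O(k^2\log(k+1))$ queries. Let $V$ be the largest value of $f(T)/8$
obtained. The corresponding contract is the greedy candidate.

\begin{lemma}\label{lem:greedy}
If $Z\ge\widehat P/4$, then $V\ge Z/768$.
\end{lemma}

\begin{proof}
Since $\widehat P/4\le Z\le24k\widehat P$, one of the prices satisfies
$Z/24<x\le Z/12$. It suffices to show that $f(T)\ge x/4$ in the run with this
price. If the total share reaches $1/4$, this follows from~\eqref{eq:greedy}.

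Otherwise every agent is processed. Let $R$ be a cheap profile of reward $Z$,
with numbers $a_i$. Let $\beta_i$ be the least element of $\mathcal G$ that is at
least $8a_i$. Then
\[
 \sum_i\beta_i\le8+\frac14,\qquad
 \sum_i\frac{2c_i(R_i)}{\beta_i}\le\frac14\sum_if(R_i\mid R_{-i})\le\frac Z4 .
\]
The pair $(\beta_i,R_i)$ was available to agent $i$, at a time when
$X\subseteq T$. His score is thus at least
$f(R_i\mid T)-2c_i(R_i)/\beta_i-x\beta_i$. The scores sum to at most $f(T)$, and
$\sum_if(R_i\mid T)\ge Z-f(T)$. Therefore
\[
 2f(T)\ge\frac34Z-\frac{33}4x\ge\frac34x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}]
If $V\ge\widehat P/3072$, return the greedy candidate. It guarantees utility $V$.
By Lemma~\ref{lem:greedy}, $Z\le\max\{\widehat P/4,\,768V\}=768V$. By
Lemma~\ref{lem:benchmark}, the benchmark is at most $7\cdot10^6\,V$.

Otherwise Lemma~\ref{lem:greedy} gives $Z<\widehat P/4$, so the benchmark is at
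most $2237\widehat P$. Write $i=\widehat\imath$. Return the contract that gives
share $\alpha'=(1+\widehat\alpha)/2$ to agent $i$ and nothing to the others.

In a coarse correlated equilibrium of this contract, the unpaid agents choose
sets of zero cost almost surely. Thus $S_{-i}$ is cheap, and
$f(S_i)\ge f(S)-Z$. The deviation to $\widehat S$, and the optimality of
$\widehat S$ at share $\widehat\alpha$, give
\begin{align*}
 \E[\alpha'f(S)-c_i(S_i)]&\ge\alpha'f(\widehat S)-c_i(\widehat S),\\
 \widehat\alpha f(\widehat S)-c_i(\widehat S)&\ge\E[\widehat\alpha\,(f(S)-Z)-c_i(S_i)] .
\end{align*}
Add them and use $\alpha'-\widehat\alpha=1-\alpha'=(1-\widehat\alpha)/2$. We obtain
\[
 (1-\alpha')\,\E f(S)\ge\widehat P/2-Z\ge\widehat P/4 .
\]
In both cases the theorem holds with $\kappa=10^{-7}$.
\end{proof}

\end{document}
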